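\documentclass[11pt]{amsart}
\usepackage[a4paper,hmarginratio={1:1},vmarginratio={1:1}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Distances between surfaces: a short proof]{A short proof of Singh's inequality for surfaces in $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singh proved that the stabilisation distance between two surfaces in a $4$-manifold exceeds their singularity distance by at most one. We give a short proof. The main step is a computation with one explicit family of equations: tubing two double points together and then stabilising once has the same effect as resolving both of them. The resolution remembers neither the route of the tube nor the sheets it joined, so Whitney moves need not be divided into cases.
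\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth, compact, oriented $4$-manifold $X$, which may have boundary. The surfaces we compare are smooth, compact, connected, oriented and properly embedded in $X$. A \emph{$1$-handle} for such a surface is an embedded $D^1\times D^2\subset X$ which meets it exactly in $\partial D^1\times D^2$. Exchanging these two discs for $D^1\times\partial D^2$, in a way compatible with the orientation, is called \emph{stabilisation}, and the reverse operation is \emph{destabilisation}. Corners are always rounded.

\begin{definition}
Let $\Sigma$ and $\Sigma'$ have genus $g$. Their \emph{stabilisation distance} $d_{\st}(\Sigma,\Sigma')$ is the least $m$ such that stabilisations, destabilisations and ambient isotopies lead from $\Sigma$ to $\Sigma'$ through connected oriented surfaces of genus at most $g+m$.
\end{definition}

\begin{definition}
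The \emph{singularity distance} $d_{\sing}(\Sigma,\Sigma')$ is the least $n$ such that some generic regular homotopy from $\Sigma$ to $\Sigma'$ never has more than $2n$ double points at once.
\end{definition}

Either distance is $\infty$ if no such number exists. We reprove the main theorem of \cite{Singh}.

\begin{theorem}[Singh]\label{main}
Any two smooth, connected, oriented, properly embedded surfaces $\Sigma,\Sigma'\subset X$ of equal genus satisfy
\[
d_{\st}(\Sigma,\Sigma')\leq d_{\sing}(\Sigma,\Sigma')+1.
\]
\end{theorem}

We keep the strategy of \cite{Singh}, which goes back to Gabai \cite{Gabai}: follow the homotopy by embedded surfaces, obtained by joining the double points in pairs with tubes. The difficulty is that the tubes must be rearranged along the way. Singh does this with a tube swap lemma and a tube move lemma, each proved by a sequence of movies, and he then distinguishes four kinds of Whitney move. One of these, the crossed Whitney move, is out of reach of the two lemmas. It needs double tubes and a further calculation with banded link diagrams.

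Our proof rests on the observation that one stabilisation turns a tube into the oriented resolution of the two double points at its ends (Lemma~\ref{resolution}). The resolution of a double point is local and treats its two sheets symmetrically. So a tube can be given any new route, and can change sheet at either end independently. This contains both of Singh's lemmas and removes the crossed case. With an elementary move which exchanges the ends of two tubes, it shows that \emph{any} two tubings of an immersed surface are at stabilisation distance at most $1$. The theorem follows at once.

Several ingredients have earlier sources. Cutting a tube open by a stabilisation is the idea of Singh's tube move lemma \cite[Lemma~4.1]{Singh}; Lemma~\ref{resolution} can be viewed as identifying what is left when the cut ends are fully retracted. The local move in Lemma~\ref{band} is due to Baykur and Sunukjian \cite[Proposition~9]{BS}. Lemma~\ref{whitney} is well known, and appears in \cite[Section~5]{Singh} and in the proof of \cite[Proposition~3.4]{JKRS}. We prove all three lemmas here.

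Distances of this kind were introduced by Juh\'asz and Zemke \cite{JZ}, who bound them from below using link Floer homology. Singh conjectures that the $+1$ is sometimes needed, and our proof does not decide this. It is not needed for a $2$-knot which is unknotted by one finger move and one Whitney move, by work of Joseph, Klug, Ruppik and Schwartz \cite{JKRS} completed by Dukes \cite{Dukes}. Singh also records a locally flat analogue of the theorem; we work only in the smooth category.

\subsection{Plan of the paper}
\begin{itemize}
\item \textbf{Section \ref{sec:prelim}:} We define tubed surfaces and resolutions, and compare tubed surfaces before and after a Whitney move.
\item \textbf{Sections \ref{sec:resolution} and \ref{sec:band}:} We prove the \emph{resolution lemma} and the \emph{band lemma}. Each allows the tubes to be changed at the cost of a stabilisation followed by a destabilisation.
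\item \textbf{Section \ref{sec:proof}:} We show that these changes connect all tubings of an immersion, and deduce Theorem~\ref{main}.
\end{itemize}

\section{Regular homotopy, tubed surfaces and resolutions}\label{sec:prelim}

Let $S$ be a compact, connected, oriented surface of genus $g$. Our immersions $f\colon S\to X$ are proper, and are embeddings apart from finitely many transverse double points in the interior. The preimages of the double points are called \emph{marked points}. We call $f$ \emph{balanced} if it has the same number $k$ of positive and of negative double points.

\subsection{Regular homotopy}
As in \cite{Singh}, a generic regular homotopy is a finite sequence of ambient isotopies, Whitney moves and finger moves, a finger move being the inverse of a Whitney move \cite[Chapter~1]{FQ}. These moves remove or create two double points of opposite signs, so they preserve the property of being balanced.

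We use the standard model of the Whitney move. Near the Whitney disc $W$ there are coordinates $(x,y,w)\in\R^2\times\C$ in which $f(S)$ consists of two sheets
\[
A=\{w=0\},\qquad B=\{y=0,\ \re w=x^2-1\},
\]
and $W=\{y=\im w=0,\ x^2-1\leq \re w\leq 0\}$. The set $f^{-1}(W)$ is the disjoint union of the \emph{Whitney arcs} $\alpha$ and $\beta$, where $f(\alpha)\subset A$ and $f(\beta)\subset B$. The sheet $B$ bounds the $3$-dimensional region
\[
Q=\{y=0,\ \re w\geq x^2-1\},
\]
which contains $W$ and meets $A$ in $f(\alpha)$. The Whitney move fixes $A$ and pushes $B$ across $W$. That is, it replaces $\partial Q$ by $\partial(Q\setminus\nu W)$, where $\nu W$ is an open regular neighbourhood of $W$ in $Q$.

\subsection{Tubed surfaces}
A \emph{tubing arc} is an embedded arc $\gamma$ in the interior of $S$, directed from a marked point over a positive double point to a marked point over a negative one, and containing no other marked points. A neighbourhood of $f(\gamma)$ can be identified with
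\[
N=\{(x,y,w)\in\R^2\times\C:\ |x|,|y|,|w|\leq2\}
\]
so that $f(\gamma)=\{|x|\leq1,\ y=w=0\}$ and $f(S)\cap N$ is the union of the sheets
\begin{equation}\label{model}
A=\{w=0\},\qquad B_\pm=\{x=\pm1,\ y=0\}.
\end{equation}
As the two double points have opposite signs, we may assume that $A$ is oriented by $(x,y)$, that $B_+$ is oriented by $w$, and that $B_-$ is oriented by $\bar w$.

\begin{definition}
To \emph{tube along $\gamma$}, delete the discs $\{|w|<1\}$ from $B_+$ and $B_-$ and glue in the annulus $\{|x|\leq1,\ y=0,\ |w|=1\}$.
\end{definition}

The annulus is the circle bundle over $\gamma$ of a thin tubular neighbourhood of $A$ whose fibres over the ends of $\gamma$ lie in $B_\pm$. By uniqueness of tubular neighbourhoods, the result depends only on $\gamma$ up to isotopy. It is oriented, it has two fewer double points, and its genus is one greater.

\begin{definition}
Let $f$ be balanced, with $2k$ double points. An \emph{arc system} for $f$ is a set $\Gamma$ of $k$ disjoint tubing arcs with exactly one endpoint over each double point. Tubing along all of them gives the \emph{tubed surface} $T(f,\Gamma)$, which is embedded, connected, oriented and of genus $g+k$.
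\end{definition}

We will often use the following fact.
\begin{itemize}
\item[$(*)$] Deleting finitely many points and pairwise disjoint embedded arcs from the interior of $S$ leaves it connected.
\end{itemize}
In particular arc systems exist, since their arcs can be chosen one at a time.

\begin{lemma}\label{whitney}
Suppose that a Whitney move takes a balanced immersion $f$ to $f'$. Then, up to isotopy, some tubed surface of $f$ is a stabilisation of some tubed surface of $f'$.
\end{lemma}

\begin{proof}
By $(*)$ there is an arc system $\Gamma$ for $f$ which contains the Whitney arc $\alpha$ and is disjoint from $\beta$. The arcs of $\Gamma'=\Gamma\setminus\{\alpha\}$ and their tubes miss a neighbourhood of $W$. So $\Gamma'$ is an arc system for $f'$, and we need only compare $T(f,\Gamma)$ and $T(f',\Gamma')$ in the model.

Put $\nu\alpha=Q\cap\{|w|<\eta\}$ for small $\eta>0$. Tubing along $\alpha$ replaces $\partial Q$ by $\partial(Q\setminus\nu\alpha)$. The disc $W_0=W\setminus\nu\alpha$ is properly embedded in $Q\setminus\nu\alpha$. Thicken it there to $D^1\times W_0$, and take $\nu W=\nu\alpha\cup(\operatorname{int}D^1\times W_0)$. Then $Q\setminus\nu\alpha$ is obtained from $Q\setminus\nu W$ by attaching the $1$-handle $D^1\times W_0$, which misses $A$. Passing to boundaries gives the stabilisation.
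\end{proof}

\subsection{Resolutions}
Suppose that a smooth family of maps to $\C$ has $0$ as a regular value throughout, and that the zero sets vary only within a compact subset of the interior of the domain. Then the zero sets are ambiently isotopic. We use this without further comment, along with the fact that regularity on a compact set survives small perturbations.

\begin{definition}[cf.\ {\cite[Section~2.1]{GS}}]\label{def:res}
Near a double point of either sign, choose coordinates $(z,w)\in\C^2$ in which the two sheets are the coordinate axes with their complex orientations. Let $\rho$ be a cut-off function supported in the chart and equal to $1$ near the origin. To \emph{resolve} the double point, replace $\{zw=0\}$ by $\{zw=\varepsilon\rho\}$ for small $\varepsilon>0$.
\end{definition}

The result is oriented, and up to isotopy it depends only on the double point. Indeed, $\rho$ and $\varepsilon$ can be varied linearly, and the equation is symmetric in $z$ and $w$. So it suffices to compare two charts which list the sheets in the same order. Their transition map $\phi$ is joined to its derivative at the origin by the maps $\xi\mapsto\phi(s\xi)/s$, and this derivative lies in the connected group $GL_2^+(\R)\times GL_2^+(\R)$. On a small ball we thus get a path of admissible charts, and hence an isotopy of resolutions.

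\section{The Resolution Lemma}\label{sec:resolution}

\begin{lemma}[Resolution Lemma]\label{resolution}
Let $F$ be an immersed surface with exactly two double points, of opposite signs, and let $\gamma$ be any tubing arc for $F$. Up to isotopy, the surface obtained by resolving both double points is a stabilisation of the surface obtained by tubing along $\gamma$.
\end{lemma}

\begin{proof}
We join the two surfaces by a family with a single Morse singularity. Work in the neighbourhood $N$ of \eqref{model}. Fix a smooth nondecreasing function $\lambda\colon\R\to\R$ with $\lambda(s)=s$ for $s\leq\frac12$ and $\lambda(s)=1$ for $s\geq1$, and set
\[
u_t=x^2-\lambda\bigl(|w|^2-t\bigr)+iy,\qquad -1\leq t\leq 1.
\]
Let $K\subset N$ be the smaller box $\{|x|,|y|,|w|\leq\frac32\}$, and let $\rho$ be a cut-off function equal to $1$ near $K$ and to $0$ near $\partial N$. Outside the interior of $K$, the equation $wu_t=0$ cuts out $F$ transversely for every $t$. For small $\varepsilon>0$, define $Z_t$ to be $F$ outside $N$ and
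\[
\{wu_t=\varepsilon\rho\}
\]
inside $N$. Then any singular point of any $Z_t$ lies in $K$.

\smallskip
\textit{The surface $Z_1$.} The set $\{wu_1=0\}$ is cut out transversely. It is the disjoint union of $A$ and $\{y=0,\ x^2=\lambda(|w|^2-1)\}$, and the latter is $B_+\cup B_-$ tubed along $\gamma$, with its corners rounded. Letting $\varepsilon$ tend to $0$ isotopes $Z_1$ to the tubed surface.

\smallskip
\textit{The surface $Z_{-1}$.} We have $u_{-1}=x^2-1+iy$, so $\{wu_{-1}=0\}=F\cap N$, and this set is cut out transversely except at the double points $(\pm1,0,0)$. The pair $(u_{-1},w)$ near $(1,0,0)$ and the pair $(\bar u_{-1},\bar w)$ near $(-1,0,0)$ are charts as in Definition~\ref{def:res}. In each of them the equation of $Z_{-1}$ says that the product of the coordinates is $\varepsilon\rho$. Deforming $\rho$ linearly to a cut-off function supported in these two charts isotopes $Z_{-1}$ to the resolution.

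\smallskip
\textit{The singularity.} On $Z_t\cap K$ we have $wu_t=\varepsilon$, so $w\neq0$. Write $w=re^{i\theta}$. The imaginary and real parts of $u_t=\varepsilon/w$ are
\begin{equation}\label{parts}
y=-\frac{\varepsilon\sin\theta}{r},\qquad\quad x^2-\lambda(r^2-t)-\frac{\varepsilon\cos\theta}{r}=0 .
\end{equation}
The first equation defines a $3$-manifold $M$, independent of $t$, with coordinates $(r,\theta,x)$. The second cuts out $Z_t$ in $M$, and does so transversely unless
\[
x=0,\qquad \sin\theta=0,\qquad 2r^3\lambda'(r^2-t)=\varepsilon\cos\theta .
\]
Since $\lambda'\geq0$, these conditions force $\theta=0$. Then \eqref{parts} gives $\lambda(r^2-t)=-\varepsilon/r<0$, so $r^2-t$ lies in the range where $\lambda$ is the identity. Hence $2r^3=\varepsilon$ and $t=r^2+\varepsilon/r=3r^2$. The family therefore has exactly one singular point, at $r_0=(\varepsilon/2)^{1/3}$ and at time $t_0=3r_0^2\in(0,1)$.

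Near this point, $Z_t$ is the level set $\{\tau=t\}\subset M$ of
\[
\tau=r^2+\frac{\varepsilon\cos\theta}{r}-x^2,
\]
whose Hessian at $(r_0,0,0)$ is $\operatorname{diag}(6,-2r_0^2,-2)$. By the Morse lemma, $\tau=t_0+\xi_1^2-\xi_2^2-\xi_3^2$ in suitable coordinates on $M$. As $t$ decreases through $t_0$, a hyperboloid of two sheets becomes a hyperboloid of one sheet. This is surgery along a $1$-handle in $M$ with core on the $\xi_1$-axis, and everywhere else $Z_t$ moves by isotopy. Both $Z_1$ and $Z_{-1}$ are oriented compatibly with $F$, so $Z_{-1}$ is isotopic to a stabilisation of $Z_1$.
\end{proof}

Say that two arc systems for $f$ differ by a \emph{rerouting} if they have all but one of their arcs in common. The old and new arcs then join the same two double points. They may cross each other, and at each end they may use the same marked point or different ones.

\begin{corollary}\label{reroute}
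If $\Gamma$ and $\Gamma'$ differ by a rerouting, then $T(f,\Gamma)$ and $T(f,\Gamma')$ have isotopic stabilisations.
\end{corollary}

\begin{proof}
Tube along the common arcs to obtain an immersed surface $F$ with two double points. Each of the two remaining arcs is a tubing arc for $F$. By Lemma~\ref{resolution}, both tubed surfaces stabilise to the resolution of $F$.
\end{proof}

\section{The Band Lemma}\label{sec:band}

We also need to change the way in which the double points are paired. Let $\gamma_1$ and $\gamma_2$ be different arcs of an arc system $\Gamma$. By $(*)$ there is an embedded rectangle $R\subset S$, containing no marked points, which meets the arcs of $\Gamma$ exactly in two opposite sides, one on $\gamma_1$ and one on $\gamma_2$, and which is attached to the left of both arcs. Write $V$ for the union of these two sides and $H$ for the union of the other two.

A \emph{band move} replaces $V$ by $H$. The result is an arc system $\Gamma'$ in which one arc runs from the start of $\gamma_1$ to the end of $\gamma_2$, and another from the start of $\gamma_2$ to the end of $\gamma_1$.

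\begin{lemma}[Band Lemma]\label{band}
If $\Gamma$ and $\Gamma'$ differ by a band move, then $T(f,\Gamma)$ and $T(f,\Gamma')$ have isotopic stabilisations.
\end{lemma}

\begin{proof}
Build the old and new tubes from the same thin normal circle bundle over $\gamma_1\cup R\cup\gamma_2$. Its restriction to $R$ is an embedded solid torus $R\times S^1$. This meets $T(f,\Gamma)$ in $V\times S^1$ and $T(f,\Gamma')$ in $H\times S^1$, and the two surfaces agree outside it.

Cut $S^1$ into two intervals $J$ and $J'$. Then $R\times J$ is a $1$-handle for $T(f,\Gamma)$, attached along $V\times J$, and $R\times J'$ is a $1$-handle for $T(f,\Gamma')$, attached along $H\times J'$. The two surgeries give the same surface, since each leaves
\[
(V\times J')\cup(H\times J)\cup(R\times\partial J)
\]
in the solid torus.

It remains to check orientations. Every tubing arc starts over a positive double point, so all tubes are oriented by one rule from the direction of the arc and the orientation of the normal circle. As $R$ is on the left of both arcs, both components of $V$ are directed as parts of $\partial R$. Hence the orientation of $V\times S^1$ is induced by an orientation of $R\times S^1$, and the surgery respects it.
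\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proposition}\label{unique}
Any two arc systems $\Gamma$ and $\Delta$ for a balanced immersion $f$ are related by reroutings and band moves. Consequently
\[
d_{\st}\bigl(T(f,\Gamma),T(f,\Delta)\bigr)\leq1.
\]
\end{proposition}

\begin{proof}
Let $\delta$ be an arc of $\Delta$ which is not in $\Gamma$, with its ends over the double points $p$ and $q$. We change $\Gamma$ in four steps so that it contains $\delta$.
\begin{enumerate}
\item If the arcs of $\Gamma$ with ends over $p$ and over $q$ are different, perform a band move on them. Now a single arc $\gamma\in\Gamma$ joins $p$ to $q$.
\item Using $(*)$, reroute $\gamma$ so that its ends are the preimages of $p$ and $q$ which are \emph{not} ends of $\delta$. Now no arc of $\Gamma$ contains an end of $\delta$.
\item Perturb the arcs which meet $\delta$ to be transverse to it. Take the crossing nearest to one end of $\delta$, and push the arc which makes it along $\delta$ and over that end. This removes one crossing. Repeat until $\Gamma$ is disjoint from $\delta$. Each perturbation and each push is a rerouting.
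\item Reroute $\gamma$ to $\delta$.
\end{enumerate}
Arcs that $\Gamma$ already shared with $\Delta$ miss $\delta$ and have no end over $p$ or $q$, so none of them is altered. The number of shared arcs has gone up, and the first claim follows by induction. By Corollary~\ref{reroute} and Lemma~\ref{band}, each move is realised on tubed surfaces by one stabilisation, an isotopy and one destabilisation. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $n=d_{\sing}(\Sigma,\Sigma')$ is finite. Choose immersions $f_0,\dots,f_m\colon S\to X$, each with at most $2n$ double points, such that $f_0$ and $f_m$ are embeddings onto $\Sigma$ and $\Sigma'$, and consecutive immersions differ by an ambient isotopy, a finger move or a Whitney move. Every $f_i$ is balanced, and its tubed surfaces have genus at most $g+n$.

Call two surfaces \emph{equivalent} if stabilisations, destabilisations and ambient isotopies connect them through connected oriented surfaces of genus at most $g+n+1$. By Proposition~\ref{unique}, the tubed surfaces of $f_i$ all lie in one equivalence class $C_i$. An ambient isotopy from $f_i$ to $f_{i+1}$ carries tubed surfaces to tubed surfaces, so in that case $C_i=C_{i+1}$. For a finger move or a Whitney move the same equality follows from Lemma~\ref{whitney}, applied to whichever of $f_i$ and $f_{i+1}$ has more double points. Thus $C_0=C_m$. An embedding is its own tubed surface, so $\Sigma$ and $\Sigma'$ are equivalent.
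\end{proof}

Only the last sentence used that $f_0$ and $f_m$ are embeddings. We therefore also obtain the following version of \cite[Proposition~5.1]{Singh}, in which the arc systems at both ends may be prescribed.

\begin{proposition}
Let $f$ and $f'$ be balanced immersions with $2k$ double points each, joined by a generic regular homotopy with at most $2n$ double points at any time. For all arc systems $\Gamma$ for $f$ and $\Gamma'$ for $f'$,
\[
d_{\st}\bigl(T(f,\Gamma),T(f',\Gamma')\bigr)\leq n-k+1.
\]
\end{proposition}

\begin{thebibliography}{JKRS21}

\bibitem[BS16]{BS}
R.~\.{I}.~Baykur and N.~Sunukjian, \emph{Knotted surfaces in $4$-manifolds and stabilizations}, J. Topol. \textbf{9} (2016), 215--231. Numbering as in arXiv:1504.04086.

\bibitem[Duk26]{Dukes}
J.~Dukes, \emph{The missing twist: Whitney disks for $2$-knots of Casson--Whitney number one}, preprint (2026), arXiv:2612.00197.

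\bibitem[FQ90]{FQ}
M.~H.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton Mathematical Series, vol.~39, Princeton University Press, 1990.

\bibitem[Gab20]{Gabai}
D.~Gabai, \emph{The $4$-dimensional light bulb theorem}, J. Amer. Math. Soc. \textbf{33} (2020), 609--652.

\bibitem[GS99]{GS}
R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol.~20, American Mathematical Society, 1999.

\bibitem[JKRS21]{JKRS}
J.~M.~Joseph, M.~R.~Klug, B.~M.~Ruppik and H.~R.~Schwartz, \emph{Unknotting numbers of $2$-spheres in the $4$-sphere}, J. Topol. \textbf{14} (2021), 1321--1350.

\bibitem[JZ18]{JZ}
A.~Juh\'asz and I.~Zemke, \emph{Stabilization distance bounds from link Floer homology}, arXiv:1810.09158.

\bibitem[Sin20]{Singh}
O.~Singh, \emph{Distances between surfaces in $4$-manifolds}, J. Topol. \textbf{13} (2020), 1034--1057. Numbering as in arXiv:1905.00763.

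\end{thebibliography}

\end{document}
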